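\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\begin{document}

\title[Computing quantum transport]{Computing quantum transport -- Three limits for the\\ one-dimensional Anderson--Bernoulli model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines how many limits are needed to compute the transport of a quantum particle in a one-dimensional random medium. We consider the Anderson--Bernoulli model for a particle with $N$ internal states,
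\begin{equation}\label{eq:model}
(H_\omega\psi)(x)=\sum_{|y|\le R}J_y\,\psi(x+y)+\omega_x\,\psi(x),\qquad \psi\in l^2(\Z;\mathbb C^N).
\end{equation}
The $\omega_x$ are independent fair signs, and the $J_y=J_{-y}^T$ are rational matrices. The model is thus specified completely by finitely many rational numbers.

The Solvability Complexity Index (SCI) hierarchy of Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel \cite{BCHNS} sorts computational problems by the number of successive limits they require. Its central result is that the spectrum of an arbitrary infinite matrix requires three. The lower bounds in \cite{BCHNS} exploit matrix entries that the algorithm has not yet read. Those of Colbrook and Coote \cite{CC} have finite input, but the input is a computer program that generates the potential. This leaves open whether the higher levels of the hierarchy occur in the standard models of solid state physics, where nothing is hidden and the potential is pure noise. The spectrum of \eqref{eq:model} can be computed with error control \cite{HMT}. We show that its dynamics reaches the third level.

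\begin{description}
\item[Three limits with complete information] Let $\beta^-$ be the lower transport exponent, which says that the front of a wave packet travels a distance $T^{\beta^-}$ in time $T$. Computing $\beta^-$ takes exactly two limits. Deciding whether the front is ballistic, that is, whether $\beta^-=1$, takes exactly three.

\item[All possible exponents] The lower transport exponents of the models \eqref{eq:model} are exactly those numbers in $[0,1]$ that are lower limits of computable sequences of rationals. One fixed pair $(N,R)$ produces all of them. There is, for example, a single model whose front obeys a true power law with a non-computable exponent.

\item[Localisation and computer-assisted proofs] No algorithm separates the models \eqref{eq:model} that are exponentially localised at all energies from those with a ballistic front. If ZFC is consistent, some model is delocalised although ZFC cannot prove it.

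\item[The mechanism] Every finite word occurs somewhere in the noise. We design the hopping so that the particle multiplies orthogonal matrices along the words it meets. Words that record a correct computation cause destructive interference and become obstacles, and the computation chooses how strong they are. These rare obstacles set the exponent.
\end{description}

\section{The main results}

We consider the following problems, whose input is the list of matrices $J_y$.
\begin{description}
\item[Problem 1] Compute the lower transport exponent of the front.
\item[Problem 2] Compute the lower growth exponent of the mean square displacement.
\item[Problem 3] Decide whether the front is ballistic.
\item[Problem 4] Decide whether the mean square displacement is bounded in time.
\end{description}
In the notation of \cite{BCHNS}, recalled in \S\ref{sec:def}, we prove
\begin{align*}
&\Delta_2^A\not\ni\text{Problem 1}\in\Sigma_2^A, &&\Delta_2^A\not\ni\text{Problem 2}\in\Sigma_2^A,\\
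&\Delta_3^A\not\ni\text{Problem 3}\in\Pi_3^A, &&\Pi_1^A\not\ni\text{Problem 4}\in\Sigma_2^A.
\end{align*}
The first three classifications are sharp. We do not know the exact level of Problem 4. The precise statements are in \S\ref{sec:main}.

\begin{remark}[Scope]
Our $N$ is fixed but large. The transport is carried by a critical energy, as in the random dimer model, and depends on exact values of the coefficients. We claim nothing about $N=1$ or about generic hopping. The lower bounds concern Turing machines. They cannot hold for the general algorithms of \cite{BCHNS}, which solve every problem with finite input in one step.
\end{remark}

\section{Connections to previous work}

\begin{description}
\item[Spectral computations] The SCI was introduced in \cite{Hansen} and developed into a hierarchy in \cite{BCHNS}. Spectral types are classified in \cite{Colbrook} for operators given by their entries, and in \cite{CC} for smooth potentials given by source code. The latter paper, which also obtains unprovability results, is the closest to ours. Its potentials are built from the computation to be encoded. Here the law of the potential is the same in every instance.

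\item[Transport in random media] The scalar nearest-neighbour Bernoulli model is localised \cite{CKM}. Critical energies were discovered for the random dimer model in \cite{DWP}. Its transport exponents were found in \cite{JSS,JS}, where the front has exponent $1$, and the random mosaic model has front exponent $2/3$ \cite{NX}. See \cite{DSS} for general random word models. Deducing transport from solutions at a single energy follows the idea of \cite{DT}. It is well known that heavy-tailed weak links change dynamical exponents \cite{ABSO,BEGG}. Our switches use the interference behind Aharonov--Bohm cages \cite{VMD}, where binary disorder can act as a hopping term \cite{Longhi}.

\item[Undecidability] The spectral gap of many-body systems is undecidable \cite{CPW}, also in one dimension \cite{BCLP}. The use of free groups of rational rotations to encode undecidable problems comes from the theory of quantum automata and matrix semigroups \cite{BJKP,BP}. The description of a set of invariants by computability is modelled on the theorems of Hochman and Meyerovitch on subshifts of finite type \cite{HM,Mey}.
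\end{description}

\section{Transport exponents and towers of algorithms}\label{sec:def}

Let $\Omega_{N,R}$ be the set of hopping operators $H_0=(J_y)_{|y|\le R}$ in \eqref{eq:model}, and let $\Omega$ be the union of these sets. Let $\chi_x$ be the projection onto the site $x$.

\begin{definition}[Transport exponents]
For $q>0$ set
\[
M_q(\omega,T)=\frac2T\int_0^\infty \ee^{-2t/T}\sum_{x\in\Z}(1+|x|)^q\,\|\chi_x\ee^{-\ii tH_\omega}\chi_0\|_{\mathrm{HS}}^2\,dt,
\]
\[
\beta^-(q)=\liminf_{T\to\infty}\frac{\log\E M_q(T)}{q\log T},\qquad
\beta^+(q)=\limsup_{T\to\infty}\frac{\log\E M_q(T)}{q\log T},\qquad
\beta^\pm=\sup_{q\in\mathbb N}\beta^\pm(q).
\]
\end{definition}

\begin{definition}[Towers of algorithms \cite{BCHNS}]
Let $\Xi$ be a function on $\Omega'\subset\Omega$ with values in $\mathbb R$ or in $\{0,1\}=\{\textit{No},\textit{Yes}\}$. A tower of height $k$ for $\Xi$ is a Turing machine with rational, respectively binary, outputs $\Gamma_{n_k,\dots,n_1}(H_0)$ such that
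\[
\Xi(H_0)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(H_0)\qquad\text{for all }H_0\in\Omega'.
\]
If there is one, we write $\{\Xi,\Omega'\}\in\Delta_{k+1}^A$. We write $\Sigma_k^A$ if the last limit is non-decreasing, and $\Pi_k^A$ if it is non-increasing.
\end{definition}

We use the problem functions $\Xi_{\mathrm{front}}=\beta^-$ and $\Xi_{\mathrm{msd}}=\beta^-(2)$, together with the decision problems $\Xi_{\mathrm{ball}}$ (is $\beta^-=1$?) and $\Xi_{\mathrm{loc}}$ (is $\sup_{T\ge1}\E M_2(T)<\infty$?).

\section{Main theorems on computational quantum transport}\label{sec:main}

There are integers $N$ and $R$ for which the following three theorems hold.

\begin{theorem}[Transport exponents]\label{thm:exp}\leavevmode
\begin{itemize}
\item[(i)] For each integer $K\ge2$ there is an algorithm which, given a Turing machine that lists an infinite sequence $(\beta_j)$ of rationals in $[1/K,1]$, returns $H_0\in\Omega_{N,R}$ with
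\[
\beta^-=\liminf_{j\to\infty}\beta_j,\qquad \beta^+=\limsup_{j\to\infty}\beta_j,\qquad \beta^-(2)\ge2\beta^--\tfrac32 .
\]
\item[(ii)] The set of values of $\beta^-$ on $\Omega$, and also on $\Omega_{N,R}$, is the set of numbers in $[0,1]$ that are lower limits of computable sequences of rationals.
\end{itemize}
\end{theorem}

\begin{theorem}[Localisation]\label{thm:loc}
There is an algorithm which turns a Turing machine into $H_0\in\Omega_{N,R}$ with the following properties.
\begin{itemize}
\item[(i)] If the machine halts, then almost surely $H_\omega$ has an orthonormal basis of finitely supported eigenvectors. Moreover, there are $C,c>0$ with
\begin{equation}\label{eq:loc}
\E\sup_{t\in\mathbb R}\|\chi_x\ee^{-\ii tH_\omega}\chi_0\|\le C\ee^{-c|x|},\qquad x\in\Z .
\end{equation}
\item[(ii)] If it does not halt, then for every $q>0$ there is $c>0$ such that, almost surely and in expectation, $M_q(T)\ge cT^{q-1}$ for all large $T$.
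\end{itemize}
\end{theorem}

\begin{theorem}[Classification]\label{thm:sci}
For $\Omega'=\Omega$ and for $\Omega'=\Omega_{N,R}$,
\begin{align*}
&\Delta_2^A\not\ni\{\Xi_{\mathrm{front}},\Omega'\}\in\Sigma_2^A, &&\Delta_2^A\not\ni\{\Xi_{\mathrm{msd}},\Omega'\}\in\Sigma_2^A,\\
&\Delta_3^A\not\ni\{\Xi_{\mathrm{ball}},\Omega'\}\in\Pi_3^A, &&\Pi_1^A\not\ni\{\Xi_{\mathrm{loc}},\Omega'\}\in\Sigma_2^A .
\end{align*}
\end{theorem}

\begin{remark}[Individual models]
A computable sequence with a non-computable limit gives a model for which $\beta^-=\beta^+$ is not computable. Some lower limits of computable sequences are not limits of any computable sequence, and the same holds for upper limits \cite{ZW}. Hence there are individual models for which $\beta^-$, or $\beta^+$, cannot be computed with one limit, even by an algorithm designed for that model.
\end{remark}

\begin{remark}[Computer-assisted proofs]
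Apply Theorem \ref{thm:loc} to a machine that searches for a contradiction in ZFC. If ZFC is consistent, the resulting model has unbounded mean square displacement. A proof of this in ZFC would prove the consistency of ZFC, contrary to G\"odel's second incompleteness theorem.
\end{remark}

\section{A Hamiltonian that reads its own potential}\label{sec:ham}

Fix $m\ge1$ and an \emph{alphabet} $\mathcal A\subset\{-1,1\}^m$, and put $\theta=|\mathcal A|4^{-m}\le2^{-m}$. A \emph{lane} of dimension $D$ consists of vectors $\va,\vb\in\Q^D$ and, for each letter $\sigma\in\mathcal A$, a rational orthogonal matrix $O_\sigma$ and a rational number $\lambda_\sigma\in(0,1/2]$. For a word $w=\sigma_1\dots\sigma_k$, possibly empty, write $|w|=k$, $\lambda_w=\lambda_{\sigma_1}\cdots\lambda_{\sigma_k}$ and $O_w=O_{\sigma_k}\cdots O_{\sigma_1}$. We require $\va^TO_w\vb\ge0$ for all $w$. Given finitely many lanes, define
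\[
\epsilon(w)=\sum_{\text{lanes}}\lambda_w\,\va^TO_w\vb ,\qquad\text{so that}\quad 0\le\epsilon(w)\le C2^{-|w|}.
\]
Let $r=\epsilon(w)^{-2}\in(0,\infty]$, where $w$ is a random word with law $(1-\theta)4^{-m|w|}$.

\begin{proposition}\label{prop:main}
Given these data and $\delta>0$, there are $H_0\in\Omega$ and $c_1>0$ such that the following hold for every $q>0$.
\begin{itemize}
\item[(i)] Let $0<\gamma\le1$ and $B\ge1$. There is $c>0$ such that, for every sufficiently large $T$ with $\E\min(r,T)\le BT^{1-\gamma}$,
\[
\E M_q(T)\ge cT^{\gamma(q+2)-3}.
\]
If $\E r<\infty$, then also almost surely $M_q(\omega,T)\ge cT^{q-1}$ for all large $T$.
\item[(ii)] There are $C_q$ and $T_0$ such that, for every word $w$ and all $T_0\le T\le c_1\epsilon(w)^{-2}$,
\[
\E M_q(T)\le C_q\Big[\big((|w|+2)4^{m|w|}+T^\delta\big)\log T\Big]^q .
\]
\item[(iii)] If $\epsilon(w)=0$ for some $w$, then the conclusions of Theorem \ref{thm:loc}(i) hold.
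\end{itemize}
The numbers $N$ and $R$ depend only on $m$, $\mathcal A$ and the dimensions of the lanes. If the vectors $\va,\vb$ range over a bounded set and everything else is fixed, $H_0$ can be taken to be one affine function of these vectors, with rational coefficients.
\end{proposition}

This section constructs $H_0$, and \S\ref{sec:est} proves the estimates. We first build an operator of period $2m$, in which the number of basis vectors at a site depends on the site modulo $2m$. We call these basis vectors \emph{orbitals}. The construction has two small parameters $\rho$ and $\eta$, which are chosen in that order.

\subsection{Nodes, switches and gates}

Block $i$ consists of the sites $2mi,\dots,2mi+2m-1$, grouped into $m$ consecutive pairs. Its \emph{pattern} $\tau(i)\in\{-1,0,1\}^m$ has $l$th entry $\tau_l(i)=(\omega_x-\omega_{x+1})/2$, where $(x,x+1)$ is the $l$th pair. Patterns outside $\mathcal A$ are called \emph{blank}, and so are the blocks that carry them. The patterns are independent, and each letter has probability $4^{-m}$. We assume that blanks occur infinitely often in both directions, which holds almost surely.

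Take positive rationals with $\alpha^2+\alpha'^2=1$, and set $\rho=2\alpha\alpha'$. A \emph{plain node} is an orbital. A \emph{switch} on the $l$th pair of block $i$ uses orbitals $o$ at $x$ and $o'$ at $x+1$, and consists of the two nodes
\[
v=\alpha o+\alpha'o',\qquad v'=\alpha'o-\alpha o' .
\]
The matrix element of the potential between them is $\rho\tau_l(i)$. Giving $H_0$ the matrix element $-\rho\kappa$ therefore joins them by a bond of weight $\rho(\tau_l(i)-\kappa)$, which is absent precisely when $\tau_l(i)=\kappa$.

Whenever a node has a non-zero coefficient $c_x$ on an orbital at $x$, we add a new orbital at $x$. This \emph{pendant} is joined to that node only, with weight $|c_x|$. Nodes and pendants form an orthonormal basis. We specify $H_0$ in this basis, with zero diagonal. Let $W$ be the off-diagonal part of the matrix of $H=H_\omega$ on the nodes. Eliminating the pendants from $(H-z)u=0$, where $z\ne\pm1$, gives $(W-S(z))u=0$. Here $S(z)$ is diagonal, and its entry at a node is $\sum_xc_x^2\,s_{\omega_x}(z)$ with
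\begin{equation}\label{eq:s}
s_\omega(z)=z-\omega+\frac1{\omega-z}=\frac{z(2\omega-z)}{\omega-z},\qquad
\tfrac32|z|\le|s_\omega(z)|\le3|z|\quad\text{for }|z|\le\tfrac15 .
\end{equation}
In particular, the pendants cancel the diagonal part of the potential at $z=0$.

For a pattern $\tau$, a \emph{$\tau$-gate} in block $i$ is a path of nodes $g_0,\dots,g_{4m+1}$ in that block, with plain end nodes. The $2m$ pairs $g_{2j-1},g_{2j}$ are switches, one for each $l$ and each $\kappa\in\{-1,0,1\}\setminus\{\tau_l\}$. All these bonds are present if and only if $\tau(i)=\tau$, and the gate is then \emph{open}. The product of their weights is then $\rho^{2m}c(\tau)$, with $c(\tau)$ a non-zero integer. The bonds $g_{2j}g_{2j+1}$ are always present and are called \emph{matching bonds}. The first has weight $\rho c(\tau)$ and the others have weight $\rho$.

\subsection{The network}

The \emph{spine} consists of plain nodes $Q_n,Y_n,P_n$ in block $\lfloor n/2\rfloor$, $n\in\Z$, with a bond of weight $\rho$ between $P_n$ and $Q_{n+1}$. We attach four disjoint \emph{tracks}, one for each $h\in\{0,1\}$ and $X\in\{Q,P\}$. They are copies of each other, on the same sites. In block $i$, with $n=2i+h$, a track contains:
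\begin{itemize}
\item[(a)] for each letter $\sigma$, a $\sigma$-gate from $X_n$ to $Y_n$, with end bonds $\eta$ and $\eta$.
\end{itemize}
For each lane it also contains the following, with all nodes and gates taken in $D$ parallel copies:
\begin{itemize}
\item[(b)] plain nodes $U_i,V_i$ joined by a matching bond $\rho I$;
\item[(c)] for each letter $\sigma$, a $\sigma$-gate from $V_{i-1}$ to $U_i$, with end bonds $\rho I$ and $\rho\lambda_\sigma O_\sigma$;
\item[(d)] for each blank pattern $\tau$, a $\tau$-gate from $X_n$ to $U_i$ with end bonds $\eta\vb$ and $\rho I$, and a $\tau$-gate from $V_{i-1}$ to $Y_n$ with end bonds $\rho I$ and $\eta\va^T$.
\end{itemize}
A gate from $v$ to $v'$ with end bonds $B_1,B_2$ means that the $(g_0,v)$ block of $H_0$ is $B_1$ and the $(v',g_{4m+1})$ block is $B_2$. The transposed entries are fixed by symmetry. The resulting $H_0$ is rational and couples only equal or adjacent blocks.

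Let $i^+$ be the first blank block to the right of $i$. If $i$ is blank, let $w_i$ be the word strictly between $i$ and $i^+$, and put
\[
\epsilon_i=\epsilon(w_i),\qquad Z_{2i+h}=Y_{2i^++h}.
\]
If $i$ carries a letter, put $\epsilon_i=1$ and $Z_{2i+h}=Y_{2i+h}$. The $Z_n$ are a relabelling of the $Y_n$.

Regard $D$ parallel nodes as one vertex, and delete the spine. We call the remaining connected components \emph{pieces}. Exactly one pattern occurs in each block, so each piece is a finite tree, and the matching bonds form a perfect matching of it. There are three kinds of pieces:
\begin{itemize}
\item a fragment of a closed gate, attached to at most one spine node;
\item an open gate of type (a), attached to $X_n$ and $Z_n$;
\item a lane running from a blank $i$ through $w_i$ to $i^+$, with fragments of closed gates hanging from it, attached to $X_{2i+h}$ and $Z_{2i+h}$.
\end{itemize}
Thus the spine nodes are linked in the order $\dots,Q_n,Z_n,P_n,Q_{n+1},\dots$, and we obtain:

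\smallskip
\noindent(G) \emph{Deleting the bond $P_{2i}Q_{2i+1}$ splits the component of the spine in two. The left part lies in the blocks $\le i^+$ and the right part in the blocks $\ge i$. Every other component lies in a single block.}

\subsection{Reduction to a chain}

\begin{lemma}\label{lem:chain}
Fix $\rho$. There are $z_0,C>0$ such that the following holds for all small $\eta$ and $|z|\le z_0$. On each piece with its pendants, the equation $(H-z)u=0$ determines $u$ uniquely from its values at the attached spine nodes, and the norm of $u$ there is at most $C$ times the largest of these in modulus. The equations on the spine become
\begin{equation}\label{eq:chain}
\begin{aligned}
\rho u(P_{n-1})+t_iu(Z_n)&=\mu(Q_n)u(Q_n),\\
t_i\big(u(Q_n)+u(P_n)\big)&=\mu(Z_n)u(Z_n),\\
t_iu(Z_n)+\rho u(Q_{n+1})&=\mu(P_n)u(P_n),
\end{aligned}
\end{equation}
where $i=\lfloor n/2\rfloor$. They involve only pieces in the blocks $[i,i^+]$. The coefficients depend on $z$ and satisfy
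\begin{equation}\label{eq:coef}
|z|\le|\mu|\le\min(4|z|,\rho/2),\qquad t_i(0)=-\frac{\eta^2}{\rho}\,\epsilon_i,\qquad
\min\Big(|t_i(z)|,\frac{|t_i(z)|^2}{|z|}\Big)\le C\epsilon_i .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step I: The pieces are uniformly invertible.} A piece is a tree whose bonds are scalar multiples of orthogonal matrices, and $S(z)$ is scalar at each vertex. An orthogonal change of basis at each vertex therefore turns $W-S(z)$ on the piece into $\mathsf W(z)\otimes I_D$, where $\mathsf W(z)$ is a scalar matrix on the tree.

For a weighted tree with a perfect matching the inverse is explicit (see \cite{Godsil}; the formula is checked by multiplying out). Suppose the path from $v$ to $v'$ has weights $a_0,b_1,a_1,\dots,b_j,a_j$, where the $a$'s are matching bonds. Then
\[
\big(\mathsf W(0)^{-1}\big)_{vv'}=(-1)^j\,\frac{b_1\cdots b_j}{a_0\cdots a_j}.
\]
All other entries vanish, in particular those on the diagonal. In this formula an open gate acts like a single matching bond of weight $\rho$. Hence each letter block crossed by the path contributes a factor $\lambda_\sigma\le1/2$, and the entries are at most $C2^{-|i-i'|}$ for vertices in blocks $i$ and $i'$. The number of vertices per block is bounded, so $\|\mathsf W(0)^{-1}\|\le C$. By \eqref{eq:s}, for small $z_0$ and $|z|\le z_0$,
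\[
\|\mathsf W(z)^{-1}\|\le C,\qquad \big|(\mathsf W(z)^{-1})_{vv}\big|\le C|z| .
\]
This proves the first assertion.

\textbf{Step II: The Schur complement.} Eliminating the pieces gives \eqref{eq:chain}. Each spine node is attached to boundedly many pieces, and to each at a single vertex. So $\mu=s_\omega(z)+O(\eta^2|z|)$, and the bounds on $\mu$ follow from \eqref{eq:s} if $\eta$ is small and $z_0\le\rho/8$. For a letter block, $t_i(0)=-\eta^2/\rho$ and $|t_i(z)|\le C$. For a blank block with $w=w_i$,
\[
t_i(z)=-\eta^2\sum_{\text{lanes}}(\va^TO_w\vb)\,\big(\mathsf W(z)^{-1}\big)_{vv'},\qquad \big(\mathsf W(0)^{-1}\big)_{vv'}=\frac{\lambda_w}{\rho},
\]
where $v$ and $v'$ are the two ends of the lane. This gives the value of $t_i(0)$.

\textbf{Step III: Dependence on $z$.} Let $k=|w|$. By Cramer's rule on a tree, $(\mathsf W(z)^{-1})_{vv'}$ is a constant times $\det\mathsf W'(z)/\det\mathsf W(z)$, where $\mathsf W'$ is the restriction to the vertices off the path from $v$ to $v'$. These vertices form fragments of gates, so Step I applies to $\mathsf W'$ too. Both matrices have size $O(k+1)$. Hence the modulus of each determinant differs from its value at $0$ by a factor $\ee^{O(|z|(k+1))}$. As all $\va^TO_w\vb$ are non-negative,
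\[
|t_i(z)|\le C\epsilon_i\,\ee^{C|z|(k+1)} .
\]
For $|z|\le1/(k+1)$ this is at most $C\epsilon_i$. Decrease $z_0$ so that $\ee^{2Cz_0}\le3/2$. For $1/(k+1)<|z|\le z_0$ we then have $|t_i(z)|^2/|z|\le C(k+1)(3/2)^k\epsilon_i^2\le C\epsilon_i$, because $\epsilon_i\le C2^{-k}$.
\end{proof}

\subsection{Choice of the parameters}\label{sec:par}

Write $H=H^\circ+\eta H'$, where $H^\circ$ is the operator with $\eta=0$. The operator $H'$ couples only nodes in the same block. Let $H^\circ_\pm$ be $H^\circ$ for the constant potential $\omega\equiv\pm1$. Then every block is blank, so $H^\circ_\pm$ is a direct sum of finite matrices of finitely many types, each supported in two adjacent blocks.

\begin{lemma}\label{lem:runs}
If $\rho$ is small, then $\operatorname{sp}(H_+^\circ)\cap\operatorname{sp}(H^\circ_-)\subset\{0\}$.
\end{lemma}

\begin{proof}
In both cases $W=\rho\widehat W$, where $\widehat W$ does not depend on $\rho$ or on the sign, and has finite spectrum $\Sigma$. Also $S(z)=s_{\pm1}(z)I$. So $E\in\operatorname{sp}(H^\circ_\pm)$ implies $E=\pm1$ or $s_{\pm1}(E)\in\rho\Sigma$. Let $E$ lie in both spectra. Since $|s_{\mp1}(\pm1)|=3/2$, we have $E\ne\pm1$ for small $\rho$. Hence $s_1(E)$ and $s_{-1}(E)$ are both $O(\rho)$. Their only common zero is $0$, and they tend to infinity with $E$, so $E=O(\rho)$. Now
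\[
s_1(E)-s_{-1}(E)=\frac{2E^2}{1-E^2}
\]
is $O(\rho^2)$ and lies in $\rho(\Sigma-\Sigma)$. For small $\rho$ it must vanish, so $E=0$.
\end{proof}

Fix such a $\rho$, and then $z_0$ as in Lemma \ref{lem:chain}. There is $g>0$ such that every real $E$ with $|E|\ge z_0/2$ has distance at least $g$ from one of the two spectra. Finally fix a rational $\eta>0$, small enough for Lemma \ref{lem:chain}, with
\begin{equation}\label{eq:eta}
\eta\|H'\|/g\le4^{-2m/\delta}.
\end{equation}
All these choices are uniform for $\va,\vb$ in a bounded set.

Let $N$ be the number of orbitals in a block. The direct sum of the $2m$ translates of our periodic hopping operator has one orbital of each type at every site, and it is translation invariant. It is the required element of $\Omega_{N,4m}$, and the last two sentences of Proposition \ref{prop:main} are clear. Each summand of the corresponding $H_\omega$ is a translate of the periodic operator with a shifted potential. It therefore suffices to prove (i)--(iii) for the periodic operator, with position measured in blocks and the particle started in block $0$.

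\section{Proof of Proposition \ref{prop:main}}\label{sec:est}

In this section $\chi_I$ projects onto the blocks with index in $I$, and $G(z)=(H-z)^{-1}$. By Plancherel's theorem,
\begin{equation}\label{eq:pl}
M_q(\omega,T)=\frac1{\pi T}\sum_{v}\int_{\mathbb R}\sum_{i}(1+|i|)^q\,\|\chi_iG(E+\ii/T)v\|^2\,dE ,
\end{equation}
where $v$ runs over the nodes and pendants of block $0$.

\begin{proof}[Proof of (i)]
\textbf{Step I: Two solutions at zero energy.} The hypotheses force $\epsilon(w)>0$ for all $w$. Put $r_i=\epsilon_i^{-2}$. At $z=0$ the right-hand sides of \eqref{eq:chain} vanish. With $i=\lfloor n/2\rfloor$, define
\begin{align*}
\phi(P_n)&=-\phi(Q_n)=\cos\tfrac{\pi n}2, & \phi(Z_n)&=\frac{\rho\cos\frac{\pi(n+1)}2}{t_i(0)} &&(n\in\Z),\\
\psi(P_n)&=-\psi(Q_n)=-\rho^{-1}\sin\tfrac{\pi n}2, & \psi(Z_n)&=-\frac{\sin\frac{\pi(n+1)}2}{t_i(0)} &&(n\ge1),
\end{align*}
and let $\psi$ vanish at $Q_n,Z_n,P_n$ for $n\le0$. Extend both to the whole graph by Lemma \ref{lem:chain}. Then
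\[
H\phi=0,\qquad H\psi=P_0,\qquad\phi(P_0)=1,\qquad\psi(P_0)=0 .
\]
Let $L\ge4$, and suppose that some block in $[-2L,-L-2]$ is blank. On the blocks $|i|\le L+1$, the squared norms of $\phi$ and $\psi$ are then at most $C\sum_{|i|\le2L}(1+r_i)$. So there is $c_0\in(0,1)$ such that both norms are at most $\sqrt T/4$ whenever
\begin{equation}\label{eq:mass}
\sum_{|i|\le2L}(1+r_i)\le c_0T .
\end{equation}

\textbf{Step II: Escape to distance $L/4$.} Assume these two conditions. Let $z=E+\ii/T$ with $|E|\le1/T$, and set $u=G(z)P_0$ and $F=\|\chi_{\{|i|\ge L/4\}}u\|$. Let $\xi$ be a $(2/L)$-Lipschitz function of the block index with values in $[0,1]$, equal to $1$ for $|i|\le L/2$ and to $0$ for $|i|\ge L$. The vectors $[H,\xi]\phi$ and $[H,\xi]\psi$ are supported in $|i|\ge L/4$ and have norm at most $C\sqrt T/L$. Pairing $(H-z)u=P_0$ with $\xi\phi$ and with $\xi\psi$ gives
\[
1=\langle[H,\xi]\phi,u\rangle-z\langle\xi\phi,u\rangle,\qquad
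0=u(P_0)+\langle[H,\xi]\psi,u\rangle-z\langle\xi\psi,u\rangle .
\]
Hence $1\le\Theta$ and $|u(P_0)|\le\Theta$, where
\[
\Theta=\frac{C\sqrt T\,F}{L}+\frac{\|u\|}{2\sqrt T}.
\]
Now $\|u\|^2=T\operatorname{Im}u(P_0)\le T\Theta\le T\Theta^2$, so the second term of $\Theta$ is at most $\Theta/2$. The first is therefore at least $1/2$, and $F\ge cL/\sqrt T$. Integrating over $|E|\le1/T$ in \eqref{eq:pl} gives
\begin{equation}\label{eq:low}
M_q(\omega,T)\ge cL^{q+2}T^{-3}.
\end{equation}

\textbf{Step III: Probabilities.} The variable $r_i$ equals $1$ with probability $\theta$, and otherwise has the law of $r$. Thus $\E\min(1+r_i,T)\le3BT^{1-\gamma}$. Take $L=\lfloor c'T^\gamma\rfloor$ with $c'$ small. By Markov's inequality,
\[
\sum_{|i|\le2L}\min(1+r_i,T)\le c_0T
\]
with probability at least $3/4$. Since $c_0<1$, this implies \eqref{eq:mass}. The required blank exists with probability tending to $1$, so \eqref{eq:low} proves the first claim. If $\E r<\infty$, take $L=\lfloor c'T\rfloor$. By the ergodic theorem both conditions hold almost surely for all large $T$, which proves the second.
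\end{proof}

\begin{proof}[Proof of (ii)]
Let $v$ be a basis vector of block $0$, let $z=E+\ii/T$ with $T\ge2/z_0$, and put $u=G(z)v$. Let $i$ be a block with $0\notin[i,i^+]$. Let $\chi^{\mathrm{far}}_i$ project onto the part of the graph described in (G) that lies on the side away from block $0$. The imaginary part of $\langle\chi_i^{\mathrm{far}}u,(H-z)u\rangle=0$ gives
\begin{equation}\label{eq:flux}
\operatorname{Im}z\,\|\chi^{\mathrm{far}}_iu\|^2\le\rho\,|u(P_{2i})|\,|u(Q_{2i+1})| .
\end{equation}
Call an interval $I\not\ni0$ of blocks a \emph{barrier} if it contains some $[i,i^+]$ for which the right-hand side is at most $\|\chi_Iu\|^2/(2T)$. By (G), the squared norm of $u$ beyond a barrier $I$ is at most $\frac12\|\chi_Iu\|^2$.

\textbf{Step I: Barriers for $|E|\le z_0/2$.} Let $I=[i,i^+]$, where $i$ is blank and $w_i=w$. The equations \eqref{eq:chain} at $P_{2i}$ and $Q_{2i+1}$, with $|\mu|\le\rho/2$, give
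\[
|u(P_{2i})|+|u(Q_{2i+1})|\le\frac{2|t_i|}{\rho}\big(|u(Z_{2i})|+|u(Z_{2i+1})|\big).
\]
Each of $|u(Z_{2i})|$ and $|u(Z_{2i+1})|$ is at most $\|\chi_Iu\|$. By the equations at these nodes and $|\mu|\ge|z|$, each is also at most $2|t_i|\,\|\chi_Iu\|/|z|$. So \eqref{eq:coef} yields
\begin{equation}\label{eq:obst}
|u(P_{2i})|+|u(Q_{2i+1})|\le C\epsilon(w)\|\chi_Iu\| .
\end{equation}
Thus $I$ is a barrier if $T\le c_1\epsilon(w)^{-2}$ and $c_1$ is small.

\textbf{Step II: Barriers for $|E|\ge z_0/2$.} Choose the sign for which $E$ has distance at least $g$ from $\operatorname{sp}(H^\circ_\pm)$. Suppose $\omega\equiv\pm1$ on $I=[i-L,i+L]$, where $L=\lceil\delta\log(2T)/(4m\log4)\rceil$. On $I$ we have $(H^\circ-z)u=-\eta H'u$. Inverting $H^\circ-z$ on its finite components and using \eqref{eq:eta}, we get
\[
\|\chi_{[i-j,i+j]}u\|\le4^{-2m/\delta}\,\|\chi_{[i-j-1,i+j+1]}u\|,\qquad0\le j<L .
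\]
Hence $\|\chi_iu\|^2\le4^{-4mL/\delta}\|\chi_Iu\|^2\le\|\chi_Iu\|^2/(2T)$. Since $\rho\le1$ and $i^+=i+1$, the interval $I$ is a barrier.

\textbf{Step III: Counting barriers.} At a given position, the configuration of Step I has length $|w|+2$ and probability at least $4^{-m|w|}/4$. Each of the two configurations of Step II has length $O(\log T)$ and probability at least $cT^{-\delta/2}$. Choose an integer
\[
\ell\asymp(|w|+2)4^{m|w|}+T^\delta
\]
so large that $\ell$ consecutive blocks contain all three configurations with probability at least $1/2$. These events are independent for the windows $[j\ell,(j+1)\ell)$, $j\ge1$, and for their mirror images. Each successful window halves the squared norm of the tail of $u$. Since $\|u\|\le T$,
\[
\E\,\|\chi_{\{|i|\ge(j+1)\ell\}}u\|^2\le2T^2(3/4)^j,\qquad j\ge0,\ E\in\mathbb R .
\]

Let $j_0=\lceil\log T/\log(4/3)\rceil$. By unitarity, the blocks $|i|<(j_0+1)\ell$ contribute at most $C_q(j_0\ell)^q$ to $M_q$. For the other blocks we use \eqref{eq:pl}. Let $b$ be a deterministic bound for $\|H\|$. Energies $|E|\le2b$ contribute at most
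\[
C_qT\sum_{j\ge j_0}(j\ell)^q(3/4)^j\le C_q(j_0\ell)^q
\]
in expectation. For $|E|>2b$ the Neumann series gives $\|\chi_iG(z)v\|\le2^{1-|i|}/|E|$, so these energies contribute $O(1/T)$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\epsilon(w)=0$, and let $i$ be blank with $w_i=w$ and $0\notin[i,i^+]$. The derivations of \eqref{eq:flux} and \eqref{eq:obst} apply to all $z$ with $|z|\le z_0$ and $\operatorname{Im}z>0$. They show that $G(z)v$ vanishes beyond $[i,i^+]$. By analyticity this holds in the whole upper half-plane. By the spectral theorem, $f(H)v$ vanishes there for every bounded Borel function $f$.

The probability that no such interval lies strictly between block $0$ and block $j$ is at most $C\ee^{-c|j|}$. This proves \eqref{eq:loc}. Almost surely such intervals occur infinitely often in both directions, so every basis vector lies in a finite-dimensional invariant subspace of finitely supported vectors. Finitely supported eigenvectors therefore span a dense subspace, and we orthonormalise them within each eigenspace.
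\end{proof}

\section{Proofs of Theorem \ref{thm:exp}(i) and Theorem \ref{thm:loc}}

\subsection{Counter programs as lanes}

A \emph{counter program} on $d\ge2$ integer counters is a finite set of instructions $\sigma=(v,\mathcal Z,v')$, with $v,v'\in\Z^d$ and $\mathcal Z\subset\{1,\dots,d\}$. The instruction adds $v$, demands that the counters in $\mathcal Z$ be zero, and adds $v'$. A word of instructions is \emph{accepted on input} $e\in\mathbb N$ if, starting from $x=(e,1,0,\dots,0)$, it meets all its demands and ends at $0$.

\begin{lemma}\label{lem:lane}
For every counter program there are rational orthogonal matrices $O_\sigma$, a rational vector $\va$, rational vectors $\vb_e$ of norm $\sqrt{d+1}$ computable from $e$, and an integer $c_2$, such that
\[
\va^TO_w\vb_e=0\ \text{ if $w$ is accepted on input $e$},\qquad
\va^TO_w\vb_e\ge5^{-e-1-c_2|w|}\ \text{ otherwise}.
\]
\end{lemma}

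\begin{proof}
The unit quaternions $\mathfrak r=(3+4\mathbf i)/5$ and $\mathfrak s=(3+4\mathbf j)/5$ generate a free group. To recall why, work modulo $5$ and send $\mathbf i$ to $\operatorname{diag}(2,-2)$ and $\mathbf j$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $3\pm4\mathbf i$ and $3\pm4\mathbf j$ become rank-one idempotents with four different ranges, and the kernel of each is the range of its conjugate. A product of $k\ge1$ of them with no adjacent conjugates is thus non-zero modulo $5$, so it is not $5^k$.

For the $l$th counter, put $g_l(\sigma)=\mathfrak s$ if $l\in\mathcal Z$ and $g_l(\sigma)=1$ otherwise. Put $h_l(\sigma)=\mathfrak r^{v_l}g_l(\sigma)\mathfrak r^{v'_l}$, and extend $g_l$ and $h_l$ multiplicatively to words. Suppose that $w$ makes $j$ demands on this counter, at which it has the values $n_1,\dots,n_j$, and that its final value is $n_{j+1}$. Then
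\[
\mathfrak r^{x_l}h_l(w)=\mathfrak r^{n_1}\mathfrak s\,\mathfrak r^{n_2-n_1}\mathfrak s\cdots\mathfrak s\,\mathfrak r^{n_{j+1}-n_j},\qquad g_l(w)=\mathfrak s^j .
\]
By freeness, these are equal if and only if $n_1=\dots=n_{j+1}=0$.

Let $O_\sigma$ act on $\mathbb R\oplus\mathbb H^d$ trivially on the first summand, and by $y\mapsto g_l(\sigma)^{-1}y\,h_l(\sigma)$ on the $l$th copy of the quaternions. With $\va=(d,-1,\dots,-1)$ and $\vb_e=(1,\mathfrak r^{x_1},\dots,\mathfrak r^{x_d})$,
\[
\va^TO_w\vb_e=\sum_{l=1}^d\Big(1-\operatorname{Re}\big(g_l(w)^{-1}\mathfrak r^{x_l}h_l(w)\big)\Big).
\]
This is non-negative and vanishes exactly for accepted words. It is an integer multiple of $5^{-e-1-c_2|w|}$ if $c_2$ bounds all the numbers $|v_l|+|v'_l|+2$.
\end{proof}

Fix a universal counter machine $\mathsf U$ in the sense of Minsky \cite{Minsky}. On input $e$ it runs forever and lists, at most one term per step, the $e$th partial computable sequence $f_1,f_2,\dots$ of rationals in $[0,1]$. This list may be empty, finite or infinite. For $n\ge2$, let $F(n)$ be the last term listed within $\lfloor\log_2\log_2n\rfloor$ steps, if there is one.

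\begin{lemma}\label{lem:prog}
There are an integer $c_3\ge1$ and a counter program, some of whose instructions are marked \emph{slow}, with the following property for every input $e$. There is exactly one accepted word $w^{(n)}$ for each $n$ such that $F(n)$ is defined, and there are no others. As $n\to\infty$, its length is $(2+o(1))n^{c_3}$ and its proportion of slow letters is $F(n)+o(1)$.
\end{lemma}

\begin{proof}
The second counter holds the control state. An instruction leading from state $a$ to state $a'$ subtracts $a$ from it, demands zero, and adds $a'$. The initial state is $1$, and no instruction leaves the final state $0$.

A \emph{loop} over a counter moves it to a private spare counter one unit at a time. After each unit it executes a body that touches neither counter. It exits by demanding that the counter be zero, and then moves the units back in the same way, without a body. A counter made negative during this process stays negative and blocks the exit. So if the counter holds $l\ge0$, the only way through executes the body exactly $l$ times, and if $l<0$ there is no way through. A loop with empty body takes $2l+2$ instructions.

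A Minsky machine increments counters, or branches on whether a counter is zero and decrements it if not. The zero branch is a demand. The other branch is a decrement followed by an empty loop, which certifies that the result is non-negative. Hence a deterministic Minsky machine is simulated by a unique word, with polynomial overhead.

The program first increments a counter an arbitrary number $n$ of times. It then simulates $\lfloor\log_2\log_2n\rfloor$ steps of $\mathsf U$, and gets stuck if $F(n)$ is undefined. Otherwise it computes $l=\lfloor nF(n)\rfloor$ and $n-l$. For fixed $e$ this takes $O(n^{c_3-1})$ instructions, where $c_3\ge2$ does not depend on $e$. Next it runs $c_3-1$ nested loops over copies of $n$. The innermost body is an empty loop over $l$, made of slow instructions, followed by an empty loop over $n-l$. This takes $n^{c_3-1}(2n+O(1))$ instructions, of which $n^{c_3-1}(2l+O(1))$ are slow. Finally it decrements all counters to zero, one after another, in $O(n^{c_3-1})$ instructions.
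\end{proof}

\subsection{The models}

Apply Lemma \ref{lem:lane} to this program. Choose $m$ so that there are at most $2^m$ instructions and $2^{-m}(2\cdot5^{c_2})^2\le1/2$. Identify the instructions with an alphabet $\mathcal A\subset\{-1,1\}^m$. We use two lanes.
\begin{itemize}
\item The first is given by Lemma \ref{lem:lane}, with $\lambda_\sigma=1/2$.
\item The second has $D=1$, $O_\sigma=\vb=1$ and $\va\in\{0,1\}$. It has $\lambda_\sigma=2^{-Km}$ for slow letters and $\lambda_\sigma=2^{-m}$ for the others.
\end{itemize}
Apply Proposition \ref{prop:main} with $\delta=1/K$. Then $N$ and $R$ are independent of $K$ and $e$, and for fixed $K$ the operator $H_0$ is computable from $e$. The words that are not accepted are harmless, since
\begin{equation}\label{eq:garbage}
\sum_{w\text{ not accepted}}4^{-m|w|}\epsilon(w)^{-2}\le25^{e+1}\sum_{k\ge0}\theta^k(2\cdot5^{c_2})^{2k}<\infty .
\end{equation}

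\begin{proof}[Proof of Theorem \ref{thm:loc}]
Take $K=2$, and $\va=0$ in the second lane. Given a Turing machine, compute an index $e$ whose list is non-empty if and only if the machine halts. If it halts, some word is accepted. That word has $\epsilon(w)=0$, and Proposition \ref{prop:main}(iii) applies. If not, no word is accepted and $\E r<\infty$ by \eqref{eq:garbage}. Then Proposition \ref{prop:main}(i) applies with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(i)]
Take $\va=1$ in the second lane. Let $e$ be an index of the sequence $f_j=(\beta_j^{-1}-1)/(K-1)$, and put $b(n)=(1+(K-1)F(n))^{-1}$. Then $b(n)$ runs through the $\beta_j$ in order, and takes each of them on a whole interval $\nu\le n<\nu^2$. Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $(\beta_j)$. Write
\[
p_n=4^{-m|w^{(n)}|},\qquad \varrho_n=\epsilon(w^{(n)})^{-2}.
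\]
Only the second lane contributes to $\epsilon(w^{(n)})$. So Lemma \ref{lem:prog} gives
\begin{equation}\label{eq:pn}
p_n^{-1}=\varrho_n^{\,b(n)+o(1)},\qquad p_n^{-1}\le\varrho_n\le p_n^{-K},\qquad\log p_n^{-1}\sim 2m(\log 4)\,n^{c_3}.
\end{equation}

\textbf{Step I: $\beta^-\le\underline\beta$ and $\beta^+\le\overline\beta$.} Apply Proposition \ref{prop:main}(ii) to $w^{(n)}$ at the time $T=c_1\varrho_n$. Since $b(n)\ge1/K=\delta$, it gives $\E M_q(T)\le T^{q\,b(n)+o(1)}$. Hence $\beta^-(q)\le\underline\beta$ for every $q$.

For an arbitrary large $T$, let $n$ be the least index with $c_1\varrho_n\ge T$. Then $n\to\infty$ with $T$, and $\varrho_{n-1}<T/c_1$. By \eqref{eq:pn},
\[
p_n^{-1}=p_{n-1}^{-1-o(1)}\le T^{b(n-1)+o(1)}.
\]
The same proposition now gives $\beta^+(q)\le\overline\beta$.

\textbf{Step II: $\beta^-\ge\underline\beta$.} Let $0<\gamma<\underline\beta$. By \eqref{eq:pn}, $\sum_np_n\varrho_n^\gamma<\infty$. With \eqref{eq:garbage} this gives $\E r^\gamma<\infty$, and so $\E\min(r,T)\le T^{1-\gamma}\E r^\gamma$ for all $T$. Proposition \ref{prop:main}(i) yields
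\[
\beta^-(q)\ge\gamma-\frac{3-2\gamma}{q}.
\]
Let $\gamma\uparrow\underline\beta$. Taking $q\to\infty$ gives the claim, and $q=2$ gives the bound on $\beta^-(2)$.

\textbf{Step III: $\beta^+\ge\overline\beta$.} Let $0<\gamma<\gamma'<\overline\beta$. There are arbitrarily large $\nu$ with $b(n)\ge\gamma'$ for $\nu\le n<\nu^2$. Put $T=1/p_{\nu^2}$. By \eqref{eq:pn},
\[
\sum_{n<\nu}p_n\varrho_n\le T^{o(1)},\qquad
\sum_{\nu\le n<\nu^2}p_n\min(\varrho_n,T)\le T^{1-\gamma}\sum_{\nu\le n<\nu^2}p_n\varrho_n^\gamma\le CT^{1-\gamma},\qquad
T\sum_{n\ge\nu^2}p_n\le T^{o(1)} .
\]
With \eqref{eq:garbage}, we get $\E\min(r,T)\le BT^{1-\gamma}$ along these times. Proposition \ref{prop:main}(i) gives $\beta^+\ge\gamma$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sci} and Theorem \ref{thm:exp}(ii)}

\begin{proof}[Proof of Theorem \ref{thm:sci}]
\textbf{Step I: The moments are computable.} Let $H_0\in\Omega$ and $q\in\mathbb N$, and let $b$ be a rational bound for $\|H_\omega\|$. Truncate the power series of $\ee^{-\ii tH_\omega}\chi_0$ at degree $j$. The result depends on finitely many $\omega_x$ and is supported in $|x|\le jR$. With the weight $(1+|x|)^{q/2}$, the remainder has Hilbert--Schmidt norm at most
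\[
\sqrt N\sum_{l>j}(1+lR)^{q/2}\frac{(bt)^l}{l!}.
\]
So the expected $q$th moment at time $t$ is computable, uniformly on bounded time intervals. Take $j=\lceil2\ee bt\rceil$ and use unitarity on $|x|\le jR$. This shows that the moment lies between $1$ and $C(1+t)^q$, with a computable $C$. Hence $\E M_q(T)$ is computable from $H_0,q,T$, and $0\le\beta^-\le1$.

\textbf{Step II: The towers.} For $T\le T'$ we have $M_q(T)\le(T'/T)M_q(T')$, so we may restrict to integer times. Let $y(q,T)$ be a computable rational within $1/T$ of $\log\E M_q(T)/(q\log T)$, and set
\[
\Gamma_{n_2,n_1}=\max_{q\le n_2}\ \min_{n_2<T\le n_2+n_1}y(q,T).
\]
This is non-increasing in $n_1$, and its limit $\Gamma_{n_2}$ increases to $\beta^-$. So $\Xi_{\mathrm{front}}$ is in $\Sigma_2^A$. Using only $q=2$ gives the same for $\Xi_{\mathrm{msd}}$.

Next, $\beta^-=1$ if and only if
\[
\forall l\ \exists j\ \forall k:\quad\Gamma_{j,k}\ge1-1/l .
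\]
Bounding the three quantifiers by $n_3,n_2,n_1$ gives a $\Pi_3^A$ tower for $\Xi_{\mathrm{ball}}$. Finally, $\Xi_{\mathrm{loc}}$ asks whether some integer bounds, for all integer $T$, a computable rational within $1$ of $\E M_2(T)$. Bounding these two quantifiers gives a $\Sigma_2^A$ tower.

\textbf{Step III: Lower bounds.} We use the following standard facts \cite{Soare}. A set of integers decided by a tower of height $k$ is $\Delta^0_{k+1}$. The set of indices $a$ for which the computably enumerable set $W_a$ is finite is $\Sigma_2^0$-complete. The arithmetical hierarchy is strict.

Given $a$, enumerate $W_a$. At each step list $1/4$ if a new element appears, and $1$ otherwise. Apply Theorem \ref{thm:exp}(i) with $K=4$. If $W_a$ is finite, then $\beta^-\ge\beta^-(2)\ge1/2$. If it is infinite, then $\beta^-(2)\le\beta^-=1/4$. A tower of height one for either exponent, compared with $3/8$, would decide finiteness in one limit. This is impossible.

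A $\Pi_3^0$-complete set can be written as $\{a: W_{g(a,l)}\text{ is finite for all }l\ge1\}$ with $g$ computable. Given $a$, enumerate all the sets $W_{g(a,l)}$ in parallel. List $1$ at every step, and list $1-1/(2l)$ whenever a new element of $W_{g(a,l)}$ appears. The lower limit is $1$ if and only if all these sets are finite. By Theorem \ref{thm:exp}(i) with $K=2$, the problem $\Xi_{\mathrm{ball}}$ is $\Pi_3^0$-hard on $\Omega_{N,R}$. So it has no tower of height two.

A $\Pi_1^A$ tower for $\Xi_{\mathrm{loc}}$ would enumerate the models with unbounded mean square displacement. By Theorem \ref{thm:loc}, it would then enumerate the Turing machines that do not halt, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(ii)]
Let $H_0\in\Omega$, and use the tower of Step II. The pairs $(n,a)$, with $a$ a multiple of $1/n$ in $[0,2]$ and $\Gamma_n<a$, form a computably enumerable set. List $a$ once for each such pair. Since $\Gamma_n\uparrow\beta^-$, only finitely many terms lie below any given number smaller than $\beta^-$. Also, each large $n$ contributes a term in $(\beta^-,\beta^-+2/n]$. So $\beta^-$ is the lower limit of this computable sequence (compare \cite{ZW}).

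Conversely, let $\beta\in(0,1]$ be the lower limit of a computable sequence of rationals. Choose $K\ge2$ with $1/K\le\beta$. Truncating the sequence to $[1/K,1]$ does not change its lower limit, and part (i) gives a model in $\Omega_{N,R}$ with $\beta^-=\beta$. The value $0$ is attained by any model from Theorem \ref{thm:loc}(i).
\end{proof}

\end{document}
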